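# A first-moment proof of metastability for the Potts ferromagnet on random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coja-Oghlan, Galanis, Goldberg, Ravelomanana, Štefankovič and Vigoda proved that the ordered and disordered phases of the Potts ferromagnet on a random regular graph are metastable for Glauber and Swendsen–Wang dynamics throughout the conjectured ranges. They also determined the weights of the phases and proved non-reconstruction within them. We give a short, self-contained proof of all these results. It uses no planted model, no second moment of the partition function and no analysis of a giant component. The main observation is that a local maximum of the first-moment exponent is a global maximum on every line along which only two colour frequencies change. Recolouring a single cluster moves along such a line.

## 1. Introduction

### 1.1 The theorem

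Fix integers $d,q\ge3$ and a real $\beta>0$, and put $w=e^\beta-1$. Let $G$ be a uniformly random simple $d$-regular graph on $[n]$, with $dn$ even. For a colouring $\sigma\in[q]^n$, let $M(\sigma)$ be its set of monochromatic edges, and put
$$W(\sigma)=e^{\beta|M(\sigma)|},\qquad Z(S)=\sum_{\sigma\in S}W(\sigma).$$
The Potts measure $\mu$ is proportional to $W$, and $\mu_S=\mu(\,\cdot\mid S)$. Let $\Delta$ be the simplex of probability vectors on $[q]$, with vertices $e_1,\dots,e_q$ and centre $u$. Let $\nu(\sigma)\in\Delta$ be the vector of colour frequencies of $\sigma$.

A *belief propagation (BP) fixed point* is an $x\in\Delta$ with $x_c\propto(1+wx_c)^{d-1}$. Its frequency vector is given by $\nu_c\propto(1+wx_c)^d$, and its Bethe value is
$$B=\log\sum_c(1+wx_c)^d-\frac d2\log\left(1+w\|x\|_2^2\right).$$
The paramagnetic fixed point $u$ has frequency vector $\nu^{\rm p}=u$ and value $B_{\rm p}=\log q+\frac d2\log(1+w/q)$. For $t>1$, the vector $x\propto(t^{d-1},1,\dots,1)$ is a fixed point exactly when $f(t)=w$, where
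$$f(t)=\frac{(t-1)(t^{d-1}+q-1)}{t^{d-1}-t}=\frac{t^{d-1}+q-1}{t+t^2+\dots+t^{d-2}}.$$
The three thresholds of [1] are
$$\beta_u=\log\Big(1+\inf_{t>1}f(t)\Big),\qquad \beta_p=\log\frac{q-2}{(q-1)^{1-2/d}-1},\qquad \beta_h=\log\Big(1+\frac q{d-2}\Big).$$
For $\beta>\beta_u$, the largest solution $t_{\rm f}$ of $f(t)=w$ gives the ferromagnetic fixed point $x^{\rm f}$, with frequency vector $\nu^{\rm f}$ and value $B_{\rm f}$. The phases are
$$S_{\rm p}=\{\sigma:\|\nu(\sigma)-\nu^{\rm p}\|_1<\varepsilon\},\qquad S_{\rm f}=\{\sigma:\|\nu(\sigma)-\nu^{\rm f}\|_1<\varepsilon\}.$$
Let $\widetilde S_{\rm f}$ be the union of the $q$ images of $S_{\rm f}$ under permutations of the colours.

A step of *Glauber dynamics* resamples a uniformly chosen vertex from its conditional law. A step of *Swendsen–Wang (SW) dynamics* first forms $\omega\subseteq M(\sigma)$ by keeping each edge independently with probability $w/(1+w)$. It then gives each *cluster*, meaning each component of $([n],\omega)$, an independent uniform colour.

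A set $S$ is *metastable* if the chain started from $\mu_S$ leaves $S$ within $e^{\delta n}$ steps with probability at most $e^{-\delta n}$, for some $\delta>0$ independent of $n$. We write $\partial^\ell v$ for the set of vertices at distance $\ell$ from $v$, and "w.h.p." for "with probability $1-o(1)$".

**Theorem** ([1, Theorems 1.1–1.3]). *For all sufficiently small $\varepsilon>0$ the following hold.*

**(A)** *W.h.p., for Glauber dynamics, $S_{\rm p}$ is metastable if $\beta<\beta_h$, and $S_{\rm f}$ is metastable if $\beta>\beta_u$. For $\beta>\beta_u$ the mixing time is $e^{\Omega(n)}$.*

**(B)** *W.h.p., for SW dynamics, $S_{\rm p}$ is metastable if $\beta<\beta_h$, and $\widetilde S_{\rm f}$ is metastable if $\beta>\beta_u$. For $\beta_u<\beta<\beta_h$ the mixing time is $e^{\Omega(n)}$.*

**(C)** *If $\beta<\beta_p$ then $\mathbb E\mu(S_{\rm p})\to1$, and if also $\beta>\beta_u$ then $\mathbb E\frac1n\log\mu(S_{\rm f})\to B_{\rm f}-B_{\rm p}$. If $\beta>\beta_p$ then $\mathbb E\mu(S_{\rm f})\to1/q$, and if also $\beta<\beta_h$ then $\mathbb E\frac1n\log\mu(S_{\rm p})\to B_{\rm p}-B_{\rm f}$.*

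**(D)** *Let $S=S_{\rm p}$ with $\beta<\beta_h$, or $S=S_{\rm f}$ with $\beta>\beta_u$. For every vertex $v$ and colour $c$,*
$$\lim_{\ell\to\infty}\limsup_{n\to\infty}\ \mathbb E\sum_{\tau\in S}\mu_S(\tau)\,\Big|\mu(\sigma_v=c\mid\sigma_{\partial^\ell v}=\tau_{\partial^\ell v})-\mu_S(\sigma_v=c)\Big|=0.$$

### 1.2 Previous work

Before [1], slow mixing of Glauber dynamics was known in a smaller range [4]. Slow mixing of SW was known for large $q$, at $\beta_p$ [2] and near $\beta_p$ [3]. The total free energy was determined in [2, 6, 7], but it does not give the weight of a subdominant phase.

To my knowledge, the proof in [1] is the only previous proof of the theorem. It has three stages.

1. It imports from [2] the classification of the maxima of the first moment, a second-moment theorem based on matrix norms, and a non-reconstruction theorem on trees.
2. It transfers non-reconstruction to planted graphs and deduces concentration of overlaps. A truncated second moment then gives the weight of each phase.
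3. For SW, it proves large-deviation bounds for subcritical and supercritical percolation in the planted graphs and transfers them back to $G$.

Related later work [8, 9] also uses planting. The recent rapid-mixing papers [10, 11, 12] quote [1] for slow mixing at integer $q$. Li [11] also cites [7] for edge dynamics at non-integer $q$, which we do not consider.

### 1.3 What is new

The theorem is due to [1]. The contribution here is the proof, in which two arguments replace stages 2 and 3.

* **One barrier for both chains.** The first-moment exponent is unimodal on each half of a two-colour line (Lemma 2). Performing an SW step one cluster at a time then shows that SW must cross the same barrier as Glauber dynamics. This argument needs no information about cluster sizes.
* **Direct lower bounds for the phases.** The paramagnetic bound is a pointwise inequality valid on every regular graph. The ferromagnetic bound comes from a tree recursion and one reweighting of the Potts measure (Lemma 8).

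Nothing from stage 1 is assumed. The facts we need about maxima are known from [2], and we reprove them from one derivative formula. Non-reconstruction is no longer an input and is deduced at the end. Parts (A) and (B) are complete at the end of Section 5.

Several ingredients have precedents. We use the Edwards–Sokal coupling [13]. Single-cluster moves go back to Wolff [14], and SW steps are split into component recolourings in the comparison argument of [10]. The inequality in Section 4.1 underlies the rank-one approximation in [7]. Lemma 8 combines multicanonical reweighting [15] with the use of extremal boundary conditions to bound free energies, as in [5]. The ferromagnetic case of (D) uses an extremality argument in the spirit of [16].

We use only two facts about random regular graphs [17, Chapter 9].

* **(F1)** $G$ is distributed as the pairing model conditioned on being simple, an event whose probability is bounded away from zero.
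* **(F2)** Call a vertex *$\ell$-good* if its ball of radius $\ell$ induces a tree. For fixed $\ell$, the expected number of vertices that are not $\ell$-good is $O(1)$.

## 2. The first moment

Let $X$ be the inverse of $s\mapsto s+ws^2$ on $[0,\infty)$. It is smooth, increasing and strictly concave. For $\nu\in\Delta$ there is a unique $D=D(\nu)>0$ for which the numbers $x_c=X(D\nu_c)$ sum to 1. Both $D$ and $x=x(\nu)$ depend smoothly on $\nu$, and
$$D\nu_c=x_c(1+wx_c),\qquad D=1+w\|x\|_2^2.\tag{1}$$
Omitting terms with $\nu_c=0$, define
$$\Psi(\nu,x)=(d-1)\sum_c\nu_c\log\nu_c-d\sum_c\nu_c\log x_c+\frac d2\log(1+w\|x\|_2^2),\qquad \Phi(\nu)=\Psi(\nu,x(\nu)).$$
For $U\subseteq\Delta$, write $Z[U]=Z(\{\sigma:\nu(\sigma)\in U\})$.

**Lemma 1.** *W.h.p., simultaneously for all $U\subseteq\Delta$,*
$$Z[U]\le n^q\exp\big(n\sup\nolimits_U\Phi\big).\tag{2}$$

*Proof.* Fix $\sigma$ with frequencies $\nu$, and let $x=x(\nu)$. Generate the pairing model by listing the $dn$ half-edges in uniformly random order and pairing positions $2i-1$ and $2i$. The colours of the half-edges form a uniform word among the $\binom{dn}{dn\nu}$ words with letter frequencies $\nu$. The weight $W=W(\sigma)$ is a function of this word.

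Now draw $dn/2$ independent ordered pairs of colours, giving $(b,c)$ probability $x_bx_c(1+w\mathbf 1_{b=c})/D$. A word with frequencies $\nu$ and weight $W$ appears with probability $WD^{-dn/2}\prod_cx_c^{dn\nu_c}$. Let $P_\nu\le1$ be the total probability of all words with frequencies $\nu$. By (F1),
$$\mathbb EZ[\{\nu\}]\le O(1)\binom n{n\nu}\binom{dn}{dn\nu}^{-1}P_\nu\, D^{dn/2}\prod_cx_c^{-dn\nu_c}=O\big(P_\nu e^{n\Phi(\nu)}\big).\tag{3}$$
The last step uses $k!=\Theta(\sqrt{k+1}\,(k/e)^k)$. The square roots cancel up to constants, uniformly in $\nu$.

There are $O(n^{q-1})$ possible frequency vectors. Markov's inequality therefore gives $\sum_\nu Z[\{\nu\}]e^{-n\Phi(\nu)}\le n^q$ w.h.p., which implies (2). ∎

To study $\Phi$, put
$$g(s)=(d-1)\log(1+ws)-\log s,\qquad g'(s)=\frac{(d-2)ws-1}{s(1+ws)}.$$
Thus $g(0+)=\infty$, and $g$ first strictly decreases and then strictly increases. Substituting (1) into $\Psi$ gives
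$$\Phi(\nu)=\sum_c\nu_c\,g(x_c)-\Big(\frac d2-1\Big)\log D.\tag{4}$$
The function $\Phi$ is symmetric in the colours, continuous on $\Delta$ and smooth in its interior. Also $\Phi(e_1)=d\beta/2$.

At $x=x(\nu)$ we have $\partial\Psi/\partial x_c=-d/D$ for every $c$ in the support of $\nu$. Since $\sum_c x_c=1$, the variation of $x$ contributes nothing to the derivative of $\Phi$. Let $\partial_{bc}$ denote the derivative in direction $e_b-e_c$. Whenever $\nu_b,\nu_c>0$, we obtain
$$\partial_{bc}\Phi=g(x_b)-g(x_c).\tag{5}$$
Differentiating again gives
$$\partial_{bc}^2\Phi=2DX'(D\nu_b)\,g'(x_b)\qquad\text{if }\nu_b=\nu_c>0.\tag{6}$$

The BP equations say that $g(x_c)$ is independent of $c$. The frequency vector $\nu$ of a fixed point $x$ satisfies (1), so it is a critical point of $\Phi$ by (5). Moreover $\sum_c(1+wx_c)^d=De^{g(x_1)}$, so (4) equals the Bethe value. In particular,
$$\Phi(\nu^{\rm p})=B_{\rm p},\qquad \Phi(\nu^{\rm f})=B_{\rm f}.$$

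## 3. The shape of $\Phi$

### 3.1 Two-colour lines

**Lemma 2.** *Let $\xi$ be a local maximum of $\Phi$ in the interior of $\Delta$. If $\nu\in\Delta$ differs from $\xi$ in exactly two coordinates and is not obtained by swapping them, then $\Phi(\nu)<\Phi(\xi)$.*

*Proof.* Say the coordinates are 1 and 2, and hold the others fixed. By symmetry it suffices to show that $\Phi$ has only one local maximum on the half-segment $\nu_1\ge\nu_2$.

Start at the midpoint and move mass from $\nu_2$ to $\nu_1$. For fixed $D$, strict concavity of $X$ makes $\sum_cX(D\nu_c)$ decrease. Hence $D(\nu)$ increases, and so do $x_1,x_3,\dots,x_q$. Therefore $x_1+x_2$ and $x_2$ both decrease. Put
$$h=\frac12\log\frac{x_1}{x_2},\qquad \gamma=\frac{w(x_1+x_2)}{2+w(x_1+x_2)}\in(0,1).$$
Along the half-segment, $h$ strictly increases from 0 and $\gamma$ decreases. Since
$$\frac{1+wx_1}{1+wx_2}=\frac{1+\gamma\tanh h}{1-\gamma\tanh h},$$
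formula (5) becomes
$$\partial_{12}\Phi=2h\left[(d-1)\frac{\operatorname{artanh}(\gamma\tanh h)}{h}-1\right].$$

The function $h\mapsto\operatorname{artanh}(\gamma\tanh h)$ vanishes at 0. It is strictly concave on $[0,\infty)$, because its derivative is $\gamma/(1+(1-\gamma^2)\sinh^2h)$. So the bracket is strictly decreasing in $h$, and it is increasing in $\gamma$. It therefore strictly decreases along the half-segment. Thus $\Phi$ first strictly increases and then strictly decreases, with either part possibly empty. ∎

### 3.2 The ferromagnetic ray

For $a\in[1/q,1]$ put
$$\phi(a)=\Phi\Big(a,\frac{1-a}{q-1},\dots,\frac{1-a}{q-1}\Big).$$
For $a<1$, the corresponding $x$ is proportional to $(R,1,\dots,1)$ for some $R=R(a)\ge1$. Define
$$T(R)=\frac{1+wx_1}{1+wx_2}=\frac{(1+w)R+q-1}{R+q-1+w},\qquad \lambda(R)=\frac R{T(R)^{d-1}}.$$
The function $T$ increases from $T(1)=1$ towards $1+w$. By (1) and (5),
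$$\frac{(q-1)a}{1-a}=R\,T(R),\qquad \phi'(a)=-\log\lambda(R).\tag{7}$$
In particular $R'(a)>0$. Clearing denominators shows that, for $t>1$,
$$\lambda(t^{d-1})-1\quad\text{has the same sign as}\quad f(t)-w.\tag{8}$$
For $\beta>\beta_u$, write $a_{\rm f}=\nu_1^{\rm f}$ and $R_{\rm f}=R(a_{\rm f})=t_{\rm f}^{d-1}$. Then $R_{\rm f}$ is the largest solution of $\lambda(R)=1$.

**Lemma 3.**

(i) *If $1<R_0<R_1$ and $\lambda(R_0)<1=\lambda(R_1)$, then $\beta>\beta_u$, $R_1=R_{\rm f}$, and $\lambda'>0$ on $[R_1,\infty)$.*

(ii) *If $\beta>\beta_u$, then $\lambda'>0$ on $[R_{\rm f},\infty)$ and $x_1^{\rm f}\ge1/2$.*

*Proof.* (i) The derivative $\lambda'(R)$ has the sign of the convex quadratic
$$\big((1+w)R+q-1\big)(R+q-1+w)-(d-1)w(q+w)R.$$
Since $\lambda(1)=1$, this quadratic is negative somewhere in $(1,R_0)$ and positive somewhere in $(R_0,R_1)$. It is therefore positive on $[R_1,\infty)$. The other assertions follow from this and (8).

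(ii) Some $t>1$ has $f(t)<w$. Since $f\to\infty$, we have $t<t_{\rm f}$ and $f'(t_{\rm f})\ge0$. By (8), part (i) applies with $R_0=t^{d-1}$ and $R_1=R_{\rm f}$. Finally,
$$0\le\frac{t_{\rm f}f'(t_{\rm f})}{f(t_{\rm f})}=(d-1)x_1^{\rm f}-\frac{\sum_{j=1}^{d-2}j\,t_{\rm f}^j}{\sum_{j=1}^{d-2}t_{\rm f}^j}\le(d-1)\Big(x_1^{\rm f}-\frac12\Big),$$
because the weights $t_{\rm f}^j$ increase with $j$. ∎

From now on, $*$ stands for $\rm p$ when $\beta<\beta_h$, or for $\rm f$ when $\beta>\beta_u$.

**Lemma 4.** *The Hessian of $\Phi$ at $\nu^*$ is negative definite.*

*Proof.* A permutation-invariant quadratic form on the vectors with coordinate sum zero is a multiple of $\|\cdot\|_2^2$. At $u$, this multiple has the sign of $g'(1/q)$ by (6). It is negative exactly when $\beta<\beta_h$.

At $\nu^{\rm f}$, symmetry in the colours $2,\dots,q$ splits the Hessian into two blocks. One is the direction of the ray, where $\phi''(a_{\rm f})<0$ by (7) and Lemma 3(ii). The other is the span of the vectors $e_b-e_c$ with $b,c\ge2$, where the Hessian has the sign of $g'(x_2^{\rm f})$ by (6). This is negative because $x_2^{\rm f}<x_1^{\rm f}$ and $g(x_2^{\rm f})=g(x_1^{\rm f})$. ∎

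We take $\varepsilon$ small enough that the closed $\varepsilon$-balls around $u$ and, when defined, the permutations of $\nu^{\rm f}$ are disjoint. By Lemma 4 we may also assume that, for some $\kappa>0$,
$$\Phi(\nu)\le B_*-\kappa\|\nu-\nu^*\|_2^2\qquad\text{whenever }\|\nu-\nu^*\|_1\le\varepsilon.\tag{9}$$

**Lemma 5.** *If $\beta>\beta_u$, then $\nu^{\rm f}$ is the unique maximiser of $\Phi$ on the slice $\{\nu\in\Delta:\nu_1=a_{\rm f}\}$.*

*Proof.* Let $\nu$ be a maximiser and $x=x(\nu)$. By (5) and $g(0+)=\infty$, all coordinates are positive and $g(x_2)=\dots=g(x_q)$.

Suppose $\nu\ne\nu^{\rm f}$. Strict concavity of $X$ gives $D(\nu)>D(\nu^{\rm f})$, and hence $x_1>x_1^{\rm f}\ge1/2$. So $x_2,\dots,x_q$ are all less than $x_1^{\rm f}$, and the smallest of them, say $x_q$, is less than $x_2^{\rm f}$.

The function $g$ strictly decreases on $(0,x_2^{\rm f}]$ and is at most $g(x_2^{\rm f})$ on $[x_2^{\rm f},x_1^{\rm f}]$. It therefore takes the value $g(x_q)$ only once in $(0,x_1^{\rm f})$. Thus $x_2=\dots=x_q$, which gives $\nu=\nu^{\rm f}$, a contradiction. ∎

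## 4. The weight of a phase

**Proposition 6.** *$\frac1n\log Z(S_*)\to B_*$ in probability.*

The upper bound follows from (2) and (9). We now prove the two lower bounds.

### 4.1 The paramagnetic phase

Let $\omega$ be any edge set, with $k(\omega)$ clusters, and let $C_v$ be the cluster of $v$. If $\sigma$ gives the clusters independent uniform colours, then
$$\mathbb E\big[\|\nu(\sigma)-u\|_2^2\,\big|\,\omega\big]=\frac{1-1/q}{n^2}\sum_v|C_v|.\tag{10}$$

Fix any $d$-regular graph on $[n]$. Choose $\omega$ by keeping each edge independently with probability $p=w/(q+w)$, and let $\rho$ be the resulting law of $\sigma$. Since $k(\omega)\ge n-|\omega|$,
$$\rho(\sigma)=(1+w/q)^{-dn/2}\sum_{\omega\subseteq M(\sigma)}(w/q)^{|\omega|}q^{-k(\omega)}\le e^{-nB_{\rm p}}\,W(\sigma).\tag{11}$$

If $\beta<\beta_h$, then $(d-1)p<1$. Counting paths gives $\mathbb E|C_v|\le1+\sum_{j\ge1}d(d-1)^{j-1}p^j=O(1)$. By (10) and Markov's inequality, $\rho(S_{\rm p})=1-O(1/n)$. Summing (11) over $S_{\rm p}$ gives, for large $n$ and every $d$-regular graph,
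$$Z(S_{\rm p})\ge\tfrac12e^{nB_{\rm p}}.\tag{12}$$

### 4.2 The ferromagnetic phase

Assume $\beta>\beta_u$. The Potts model *with activity $\lambda$* gives $\sigma$ the weight $W(\sigma)\lambda^{n\nu_1(\sigma)}$. Given $\ell\ge1$, let $I_v$ be the set of vertices at distance less than $\ell$ from $v$. Let $\mathcal F_v$ be the $\sigma$-algebra generated by the colours outside $I_v$.

**Lemma 7.** *There are continuous functions $K_\ell$ on $[a_{\rm f},1)$, decreasing pointwise to $(q-1)a/(1-a)$ as $\ell\to\infty$, with the following property. Take activity $\lambda=\lambda(R(a))$, an $\ell$-good vertex $v$, and arbitrary colours outside $I_v$. Then the conditional law $m$ of $\sigma_v$ satisfies $m_1\le K_\ell(a)\,m_c$ for all $c\ne1$. Consequently,*
$$m_1\le p_\ell(a):=\frac{K_\ell(a)}{K_\ell(a)+q-1},\qquad\text{and}\qquad p_\ell(a)\downarrow a.$$

*Proof.* Write $R=R(a)$, and note that $\lambda\ge1$ by Lemma 3(ii). Suppose that $r\ge1$ and that $y\in\Delta$ satisfies $y_1\le ry_c$ for all $c\ne1$. Then $y_1\le r/(r+q-1)$, so
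$$\frac{1+wy_1}{1+wy_c}\le\frac{1+wy_1}{1+wy_1/r}\le T(r).\tag{13}$$

Define $t_0=1+w$ and $t_{j+1}=T(\lambda t_j^{d-1})$. In the tree around $v$, let $y^z$ be the law of the colour of $z$ in the subtree rooted at $z$. It is a point mass at depth $\ell$, and elsewhere
$$y^z_c\propto\lambda^{\mathbf 1_{c=1}}\prod_{z'\text{ child of }z}(1+wy_c^{z'}).$$
By (13) and induction, $(1+wy_1^z)/(1+wy_c^z)\le t_j$ at depth $\ell-j$, for $0\le j<\ell$. We may therefore take $K_\ell=\lambda t_{\ell-1}^d$.

The map $t\mapsto T(\lambda t^{d-1})$ is increasing, stays below $t_0$, and fixes $T(R)$. So $t_j$ decreases to a fixed point $t\ge T(R)$. The number $r=\lambda t^{d-1}\ge R$ satisfies $\lambda(r)=\lambda(R)$, and Lemma 3(ii) gives $r=R$. Hence $K_\ell\downarrow RT(R)$, which is the claimed limit by (7). ∎

The next lemma compares the ferromagnetic slice with the all-1 colouring. We reweight the measure so that, at each density of colour 1, the activity is slightly too weak to sustain that density. This forces the mass down to the lowest density allowed.

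**Lemma 8.** *Fix $0<\delta<(1-a_{\rm f})/2$. W.h.p.,*
$$Z\big[\{a_{\rm f}\le\nu_1\le a_{\rm f}+2\delta\}\big]\ge\tfrac12\exp\Big(n\big[\phi(a_{\rm f}+\delta)+\phi(1)-\phi(1-\delta)\big]\Big).$$

*Proof.* By Dini's theorem, we can fix $\ell$ such that $p_\ell(a)\le a+\delta/2$ on $J=[a_{\rm f},1-\delta]$. By (F2), we may fix a graph in which all but $o(n)$ vertices are $\ell$-good.

Put $A=\nu_1(\sigma)-\delta$ and $Y=A-a_{\rm f}$. Define a probability measure by
$$\pi(\sigma)\propto W(\sigma)\,e^{-n\phi(A)}\,\mathbf 1\{Y\ge0\}.$$
On its support $A\in J$, where $\phi$ is smooth and decreasing.

Let $v$ be $\ell$-good. Recolouring $I_v$ changes $A$ by at most $|I_v|/n=O(1/n)$. If $Y\ge|I_v|/n$, no such recolouring violates the constraint $Y\ge0$. In that case, Taylor's formula and (7) show that $\pi(\,\cdot\mid\mathcal F_v)$ agrees, up to factors $1+O(1/n)$, with the conditional Potts law of activity $e^{-\phi'(A)}=\lambda(R(A))$. Lemma 7 then gives
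$$\pi(\sigma_v=1\mid\mathcal F_v)\le A+\delta/2+O(1/n).$$

In the remaining case $Y=O(1/n)$. Also, $Y$ is always within $O(1/n)$ of an $\mathcal F_v$-measurable variable. Hence
$$\mathbb E_\pi\big[Y\mathbf 1_{\sigma_v=1}\big]=\mathbb E_\pi\big[Y\,\pi(\sigma_v=1\mid\mathcal F_v)\big]+O(1/n)\le\mathbb E_\pi\big[Y(A+\delta/2)\big]+O(1/n).$$
Averaging over all vertices gives
$$\mathbb E_\pi[Y(A+\delta)]\le\mathbb E_\pi[Y(A+\delta/2)]+o(1).$$
Thus $\mathbb E_\pi Y=o(1)$, and $\pi(Y\le\delta)\ge1/2$ for large $n$.

The all-1 colouring has $W=e^{nd\beta/2}=e^{n\phi(1)}$, so the normalising constant of $\pi$ is at least $e^{n\phi(1)-n\phi(1-\delta)}$. On $\{0\le Y\le\delta\}$ we have $e^{-n\phi(A)}\le e^{-n\phi(a_{\rm f}+\delta)}$. Therefore
$$Z(\{0\le Y\le\delta\})\,e^{-n\phi(a_{\rm f}+\delta)}\ge\tfrac12e^{n\phi(1)-n\phi(1-\delta)},$$
which proves the lemma. ∎

We can now finish the proof of Proposition 6. By Lemma 5 and compactness, there is $\eta>0$ such that $\Phi(\nu)\le B_{\rm f}-\eta$ whenever $|\nu_1-a_{\rm f}|\le\eta$ and $\|\nu-\nu^{\rm f}\|_1\ge\varepsilon$. For $2\delta\le\eta$, the bound (2) shows that colourings outside $S_{\rm f}$ contribute at most $n^qe^{n(B_{\rm f}-\eta)}$ to the weight in Lemma 8. The bracket in that lemma tends to $\phi(a_{\rm f})=B_{\rm f}$ as $\delta\to0$. Hence, for every $\theta>0$, w.h.p. $Z(S_{\rm f})\ge e^{n(B_{\rm f}-\theta)}$. ∎

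## 5. Metastability: proof of (A) and (B)

**The barrier.** Let $\mathcal O$ be the set of permutations of $\nu^*$. Let $L$ be the union of the lines $\xi+\mathbb R(e_b-e_c)$ over $\xi\in\mathcal O$ and $b\ne c$. Distances below are in the $\ell_1$ norm.

The set $H=\{\nu\in\Delta:\Phi(\nu)\ge B_*\}\setminus\mathcal O$ is compact, because the points of $\mathcal O$ are strict local maxima by Lemma 4. It is disjoint from $L$ by Lemma 2. So for small $\varepsilon$, no point of $H$ is within distance $\varepsilon$ of $L$. It follows that $\Phi<B_*$ on the compact set
$$\Gamma=\{\nu\in\Delta:\operatorname{dist}(\nu,L)\le\varepsilon\le\operatorname{dist}(\nu,\mathcal O)\}.$$
By (2) and Proposition 6, there is $\delta>0$ such that w.h.p.
$$Z[\Gamma]\le e^{-3\delta n}Z(S_*).\tag{14}$$

**Every exit meets the barrier.** Call a change of colouring *elementary* if it gives one monochromatic set of vertices a common colour. An elementary move shifts $\nu$ by a multiple of some $e_b-e_c$. So if it starts within distance $\varepsilon$ of $\mathcal O$, it ends within distance $\varepsilon$ of $L$, however many vertices it recolours.

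Consequently, an elementary move that leaves $S_{\rm p}$ or $\widetilde S_{\rm f}$ ends with its frequency vector in the corresponding $\Gamma$. The same holds for a single-vertex move that leaves $S_{\rm f}$, since for large $n$ it cannot reach a permuted copy of $S_{\rm f}$.

**Both chains consist of elementary moves.** A Glauber step is one elementary move, and it preserves $\mu$.

For SW, let $\sigma\sim\mu$. The pair $(\sigma,\omega)$ has law proportional to $w^{|\omega|}\mathbf 1\{\omega\subseteq M(\sigma)\}$. So, given $\omega$, the colours of the clusters are independent and uniform. Resample them one at a time, in order of their least vertices. This performs the SW step in at most $n$ elementary moves. After each move the cluster colours are still independent and uniform given $\omega$, so *every intermediate colouring has law $\mu$*. Adding idle moves, we may assume that there are exactly $n$ moves.

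**The escape probability.** Let $S$ be one of the sets claimed to be metastable, and run the corresponding chain from $\mu$. If it starts in $S$ and leaves within $k$ steps, then one of at most $nk$ colourings, each of law $\mu$, has its frequency vector in $\Gamma$. Take a union bound and divide by $\mu(S)$ to get
$$\mathbb P\big(\text{the chain leaves }S\text{ within }k\text{ steps}\ \big|\ \sigma_0\sim\mu_S\big)\le nk\,\frac{Z[\Gamma]}{Z(S)}.\tag{15}$$
For $k\le e^{\delta n}$ and large $n$, this is at most $e^{-\delta n}$ by (14). This proves all four metastability statements.

**Mixing times.** Suppose that $S$ is metastable and $\mu(S)\le1/2$. For $e^{\delta n}$ steps, the chain started from $\mu_S$ stays at total variation distance at least $1/2-o(1)$ from $\mu$. By convexity, the worst-case mixing time is $e^{\Omega(n)}$.

For Glauber dynamics take $S_{\rm f}$, which has mass at most $1/q$. For SW with $\beta_u<\beta<\beta_h$, the sets $S_{\rm p}$ and $\widetilde S_{\rm f}$ are disjoint and both metastable, so one of them will do. ∎

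*Remark.* The same proof gives (B) for Wolff dynamics, which recolours only the cluster of a random vertex. Each of its steps is a single elementary move preserving $\mu$.

## 6. The equilibrium statements

### 6.1 Proof of (C)

By (7) and Lemma 3(i), we have the following criterion:
$$a>1/q,\quad\phi'(a)=0,\quad\phi(a)\ge\phi(1/q)\qquad\Longrightarrow\qquad\beta>\beta_u\ \text{ and }\ a=a_{\rm f}.\tag{16}$$
Indeed, the rational function $\lambda$ is not constant, so the hypotheses force $\lambda<1$ somewhere in $(1,R(a))$.

Let $\nu\ne u$ be a global maximiser of $\Phi$. By (5) it is interior, and $g(x_c)$ is independent of $c$. So the $x_c$ take exactly two values, and $g'>0$ at the larger one. By (6), the larger value occurs only once. Now (16) shows that $\beta>\beta_u$ and that $\nu$ is a permutation of $\nu^{\rm f}$.

We next compare $B_{\rm f}$ and $B_{\rm p}$. For $\beta>\beta_u$, the point $x^{\rm f}$ depends smoothly on $w$, by Lemma 3 and the implicit function theorem. At a BP fixed point, $\Psi$ is stationary in both arguments, so
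$$\frac{dB}{dw}=\frac d2\cdot\frac{\|x\|_2^2}{1+w\|x\|_2^2}.$$
Since $\|x^{\rm f}\|_2>\|u\|_2$, the difference $B_{\rm f}-B_{\rm p}$ strictly increases with $\beta$.

To see that it vanishes at $\beta_p$, put $Q=q-1$ and $t=Q^{2/d}$. At $\beta=\beta_p$ we have $w=Q(t-1)/(Q-t)$. Let $x=(Q,t/Q,\dots,t/Q)/(Q+t)$ and $\alpha=(q+w)/(Q+t)$. Substitution gives
$$\frac{x_1}{x_2}=t^{d-1},\qquad 1+wx_1=t\alpha,\qquad 1+wx_2=\alpha,\qquad 1+w\|x\|_2^2=\frac{t\alpha^2}{1+w/q}.$$
Thus $x$ is a BP fixed point, and $\sum_c(1+wx_c)^d=qQ\alpha^d$ shows that its value is $B_{\rm p}$. By (16), $\beta_p>\beta_u$ and $x=x^{\rm f}$.

It follows that $u$ is the only global maximiser when $\beta<\beta_p$, and that the permutations of $\nu^{\rm f}$ are the only ones when $\beta>\beta_p$. In both cases $\frac1n\log Z([q]^n)\to\max\Phi$ in probability. The upper bound is (2), and the lower bounds are (11) and Proposition 6, respectively.

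Apply (2) to the complement of the $\varepsilon$-balls around the maximisers. This gives $\mu(S_{\rm p})\to1$ in the first case and $q\mu(S_{\rm f})=\mu(\widetilde S_{\rm f})\to1$ in the second. Proposition 6 gives the logarithmic weights of the subdominant phases. All these limits hold in probability and the variables are uniformly bounded, so their expectations converge too. ∎

### 6.2 Proof of (D)

Let $S=S_*$. Here $\mathbb E$ averages over both $G$ and $\sigma\sim\mu_S$, and $o(1)$ refers to $n\to\infty$ with $\ell$ fixed. Put $m_c=\mu(\sigma_v=c\mid\mathcal F_v)$. By the Markov property, this is the conditional marginal given $\sigma_{\partial^\ell v}$.

By (2), (9) and Proposition 6, $\nu(\sigma)\to\nu^*$ in probability. So w.h.p. every recolouring of $I_v$ keeps $\sigma$ in $S$. Therefore
$$\mathbb E\,\big|\mu_S(\sigma_v=c\mid\mathcal F_v)-m_c\big|=o(1).\tag{17}$$
By (17) and Jensen's inequality, $\mathbb E|\mu_S(\sigma_v=c)-\nu_c^*|\le\mathbb E|m_c-\nu_c^*|+o(1)$. It thus suffices to prove
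$$\lim_{\ell\to\infty}\limsup_{n\to\infty}\mathbb E\|m-\nu^*\|_1=0.\tag{18}$$

**The ferromagnetic phase.** By (17) and the symmetry of the vertices, $\mathbb Em_1=a_{\rm f}+o(1)$. W.h.p. $v$ is $\ell$-good, and then Lemma 7 with activity $\lambda(R_{\rm f})=1$ gives $m_1\le p_\ell(a_{\rm f})$. Hence
$$\mathbb E|m_1-a_{\rm f}|\le2\big(p_\ell(a_{\rm f})-a_{\rm f}\big)+o(1).$$
For $c\ne1$ the same lemma gives $m_c\ge m_1/K_\ell(a_{\rm f})$, and $a_{\rm f}/K_\ell(a_{\rm f})\to\nu_c^{\rm f}$. Since $\|m-\nu^{\rm f}\|_1=2\sum_c(\nu_c^{\rm f}-m_c)_+$, this proves (18).

**The paramagnetic phase.** For $\nu$ near $u$, the probability in (3) satisfies the usual local limit bound $P_\nu=O(n^{-(q-1)/2})$. To see this, record the numbers of occurrences of colours $1,\dots,q-1$ in one random pair. This vector takes each of the values $0,e_1,\dots,e_{q-1}$ with probability bounded below. Its characteristic function therefore has modulus at most $e^{-\Omega(\|\theta\|_2^2)}$ on $[-\pi,\pi]^{q-1}$, and Fourier inversion gives the bound.

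Combining this bound with (3), (9) and the deterministic bound (12), we get
$$\mathbb E\|\nu(\sigma)-u\|_2^2\le O\big(n^{-(q-1)/2}\big)\sum_{\nu\in\Delta\cap n^{-1}\mathbb Z^q}\|\nu-u\|_2^2\,e^{-\kappa n\|\nu-u\|_2^2}=O(1/n).\tag{19}$$

Make one SW step from $\sigma$, obtaining $\omega$ and $\sigma'$. Given $G$, stationarity shows that the law of $\sigma'$ is pointwise at most $\mu/\mu(S)$. Its total variation distance from $\mu_S$ is therefore $\mathbb P(\sigma'\notin S\mid G)$. By (15), (3) and (12), this has expectation $e^{-\Omega(n)}$. So (19) also holds for $\sigma'$. By (10) and the symmetry of the vertices, $\mathbb E|C_v|=O(1)$.

Let $s(\sigma)$ be the sign of $m_c-1/q$. Given $G$, it depends only on the colours on $\partial^\ell v$. By (17) and the total variation bound,
$$\mathbb E|m_c-1/q|=\mathbb E\big[s(\sigma')\,(\mathbf 1_{\sigma'_v=c}-1/q)\big]+o(1).$$
If $|C_v|\le\ell$, then $C_v$ misses $\partial^\ell v$. Given $G$ and such an $\omega$, the colour $\sigma'_v$ is uniform and independent of $s(\sigma')$, so the contribution is zero. Hence
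$$\mathbb E|m_c-1/q|\le\mathbb P(|C_v|>\ell)+o(1)=O(1/\ell)+o(1).$$
This proves (18) and completes the proof of the theorem. ∎
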